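\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Vect}{Vect}

\title[Differentially homogeneous polynomials]{A short proof of the structure theorem for differentially homogeneous polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Etesse proved that the algebra of differentially homogeneous polynomials in \(N+1\) variables, of order at most \(k\), is finitely generated, and he determined a minimal set of generators. This paper gives a short proof which starts from the definitions and only compares extreme monomials with those of Wronskians. The generators are given by a single determinantal formula, from which their number can be read off. The Schmidt--Kolchin formula is obtained on the way.
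\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to give an elementary proof of the structure theorem for \textsl{differentially homogeneous polynomials}. These are the polynomials in \(X_0,\dotsc,X_N\) and their derivatives which are homogeneous with respect to multiplication of all the \(X_i\) by an arbitrary function (see Section~\ref{sse: def}). They form a graded algebra \(R=\bigoplus_d R_d\), filtered by the \textsl{order of derivation}:
\[
\C[X_0,\dotsc,X_N]=R^{(0)}\subset R^{(1)}\subset\dotsb\subset R .
\]
The Schmidt--Kolchin conjecture, which goes back to \cite{Sch}, predicted that \(\dim R_d=(N+1)^d\). It was settled for \(N=1\) by Reinhart \cite{Rei} and in general by Etesse \cite{E1}; further proofs are in \cite{CM} and \cite{E2}. In the latter paper, where \(R^{(k)}\) is denoted \((V^{\mathrm{diff}})^{(k)}\), Etesse obtained the following result (see Theorem~\ref{thm: final} for a complete statement).

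\begin{maintheorem}
The algebra \(R^{(k)}\) is generated by \(N+1\) elements of degree \(1\) and order \(0\) together with, for each \(2\leq d\leq k+1\),
\[
\frac{N(N+1)}{2}\,(N+1)^{d-2}
\]
elements of degree \(d\) and order \(d-1\).\footnote{Two statements of the theorem in \cite{E2} print \(N\) in place of \(N+1\) in the last factor. This is a misprint: the counting lemma and the invariant-theoretic reformulation in that paper both give the value above.} These generators are explicit, and they form a minimal generating set.
\end{maintheorem}

Our generators differ from those of \cite{E2}, and can be written down at once. List the variables in a single sequence by setting \(\xi_{(N+1)a+i}:=X_i^{(a)}/a!\), and put \(\xi_j:=0\) for \(j<0\). The generators of degree \(d\geq2\) are the determinants
\[
\det\big(\xi_{g_1+\dotsb+g_s+(N+1)(p-s)}\big)_{1\leq p,s\leq d},
\qquad
g\in\{0,\dotsc,N\}^d,\quad g_1+g_2>N .
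\]

As observed in \cite{E2}, the theorem is a First Fundamental Theorem for the unipotent group \(1+T\C[T]/(T^{k+1})\) (see Remark~\ref{rem: inv}), and it has a geometric consequence.

\begin{corollary*}
The scheme \(\Proj R^{(k)}\) is a projective variety containing the jet space \(J_k\PP^N\) as a dense open subset.
\end{corollary*}

The proof in \cite{E2} identifies the multilinear invariants with the harmonic polynomials of a De Concini--Procesi ideal, and then applies a theorem of Bergeron and Garsia \cite{BG}. It also relies on the independence and spanning results of \cite{E1}. The minimal generators are extracted by an elimination procedure and counted by a multinomial summation. The proof below needs none of these steps, and quotes no result from the literature.

It does borrow ideas. The Wronskians of Section~\ref{sse: def} and the passage to multilinear forms come from \cite{E1,E2}. Lemma~\ref{lemma: gap} adapts the straightening argument for the descent monomials of Garsia and Stanton \cite{GS,All,ABR}. The degree bounds of Section~\ref{sse: bounds} are Tanisaki's equations \cite{Tan}, written with generating functions, and the induction in Proposition~\ref{prop: leading} is modelled on that of Garsia and Procesi \cite{GP}. In the language of harmonic polynomials, the statements of Section~\ref{sse: products} are known from \cite{BG} and from Rhoades, Yu and Zhao \cite{RYZ}. The contribution of this paper is to prove them directly, with no dimension count or duality, and to choose a basis of \(R_d\) in which the minimal generators are visible.

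Let us outline the argument, which has two independent parts. First, in a differentially homogeneous polynomial, a monomial \(\xi_{e_1}\dotsm\xi_{e_d}\) minimizing \(\sum e_s^2\) has no gap larger than \(N\) between consecutive indices. This gives a basis of \(R_d\) (Section~\ref{sse: SK}), and shows which of its elements are needed as generators (Section~\ref{sse: gen}). Second, a multilinear invariant of order at most \(k\) has the same leading monomial as a product of Wronskians of size at most \(k+1\) (Section~\ref{se: multi}). This gives finite generation (Section~\ref{sse: fg}).

\section{Differentially homogeneous polynomials}

Throughout, \(N\) and \(k\) are non-negative integers, and \(n:=N+1\).

\subsection{Definitions and shifted Wronskians}
\label{sse: def}

Let \(V\) be the polynomial ring over \(\C\) in the variables \(X_i^{(a)}\), for \(0\leq i\leq N\) and \(a\geq0\), with \(X_i:=X_i^{(0)}\). The \textsl{order} of a polynomial is the largest \(a\) such that some \(X_i^{(a)}\) occurs in it. We regard \(P\in V\) as a function \(P(x_0,\dotsc,x_N)\) of the series
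\[
x_i:=\sum_{a\geq0}X_i^{(a)}\,\frac{T^a}{a!}.
\]

\begin{definition}
A polynomial \(P\in V\) is \textsl{differentially homogeneous of degree \(d\)} if
\[
P(\alpha x_0,\dotsc,\alpha x_N)=\alpha(0)^d\,P(x_0,\dotsc,x_N)
\qquad\text{for all }\alpha\in\C[[T]]^\times .
\]
Such polynomials are homogeneous of degree \(d\), and form a vector space \(R_d\). We set \(R:=\bigoplus_d R_d\), and write \(R^{(k)}\) and \(R_d^{(k)}\) for the elements of order at most \(k\).
\end{definition}

\begin{remark}
\label{rem: inv}
Put \(A:=\C[T]/(T^{k+1})\). Since \(A^\times=\C^\times\times(1+TA)\), the algebra \(R^{(k)}\) consists of the polynomial functions on \(A^{N+1}\) which are invariant under \(1+TA\).
\end{remark}

Denote by \([f]_a\) the coefficient of \(T^a\) in a series \(f\), which is zero for \(a<0\), and set
\[
W(f_1,\dotsc,f_\ell):=\det\big([f_s]_{p-1}\big)_{1\leq p,s\leq\ell},
\]
the empty determinant being \(1\). Multiplying every \(f_s\) by \(\alpha\) multiplies this matrix on the left by the triangular matrix \(([\alpha]_{p-q})_{p,q}\). Hence
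\begin{equation}
\label{eq: W}
W(\alpha f_1,\dotsc,\alpha f_\ell)=\alpha(0)^\ell\,W(f_1,\dotsc,f_\ell).
\end{equation}
A \textsl{shifted Wronskian of size \(\ell\geq1\)} is a polynomial \(W(T^{b_1}x_{i_1},\dotsc,T^{b_\ell}x_{i_\ell})\), with all \(b_s\geq0\). By \eqref{eq: W}, it belongs to \(R_\ell^{(\ell-1)}\). Expanding along the first row shows that it also lies in the ideal
\[
\mathfrak p:=(X_0,\dotsc,X_N)\subset V .
\]

\subsection{A direct proof of the Schmidt--Kolchin formula}
\label{sse: SK}

Recall that \(\xi_{na+i}=[x_i]_a\) for \(0\leq i\leq N\), and that \(\xi_j=0\) for \(j<0\). Each monomial of degree \(d\) is written uniquely as
\[
\xi^e:=\xi_{e_1}\dotsm\xi_{e_d},\qquad 0\leq e_1\leq\dotsb\leq e_d .
\]
Its \textsl{height} is \(e_1^2+\dotsb+e_d^2\). We say that \(P\) \textsl{begins with} \(\xi^e\) if every monomial of \(P-\xi^e\) has height strictly greater than that of \(\xi^e\).

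\begin{definition}
A \textsl{chain} of length \(d\geq1\) is a sequence of integers \(e=(e_1,\dotsc,e_d)\) such that \(0\leq e_s-e_{s-1}\leq N\) for \(1\leq s\leq d\), where \(e_0:=0\). Its determinant is
\[
W_e:=\det\big(\xi_{e_s+n(p-s)}\big)_{1\leq p,s\leq d}.
\]
\end{definition}

\begin{lemma}
\label{lemma: We}
For every chain \(e\), the polynomial \(W_e\) is a shifted Wronskian and begins with \(\xi^e\).
\end{lemma}

\begin{proof}
Put \(c_s:=e_s-n(s-1)\), so that \(N\geq c_1>\dotsb>c_d\). Write \(c_s=i_s-nb_s\) with \(0\leq i_s\leq N\) and \(b_s\geq0\). The \((p,s)\) entry of the matrix is \(\xi_{c_s+n(p-1)}=[T^{b_s}x_{i_s}]_{p-1}\), which proves the first claim.

The term of the determinant indexed by a permutation \(\sigma\) is either zero or, up to sign, a monomial of height \(\sum_s(c_s+n(\sigma(s)-1))^2\). This is a constant plus \(2n\sum_sc_s\sigma(s)\). As the \(c_s\) decrease strictly, the minimum is attained only at the identity, whose term is \(\xi^e\).
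\end{proof}

\begin{lemma}
\label{lemma: gap}
Let \(P\in R_d\) be non-zero, with \(d\geq1\), and let \(\xi^e\) have least height among the monomials of \(P\). Then \(e\) is a chain.
\end{lemma}

\begin{proof}
Suppose that \(e_s-e_{s-1}\geq n\) for some \(s\). Subtract \(n\) from the last \(r:=d-s+1\) entries of \(e\). The resulting sequence \(f\) still satisfies \(0\leq f_1\leq\dotsb\leq f_d\).

Multiplication by \(1+uT\) is the substitution \(\xi_j\mapsto\xi_j+u\,\xi_{j-n}\). It fixes \(P\), so the coefficient of \(u^r\xi^f\) in the image of \(P\) is zero. The monomials whose image contains \(u^r\xi^f\) are those obtained from \(\xi^f\) by adding \(n\) to \(r\) of its indices, and each image contains it with a positive integer coefficient.

Adding \(n\) to the indices \(f_j\), \(j\in J\), where \(|J|=r\), raises the height by \(rn^2+2n\sum_{j\in J}f_j\). This is maximal exactly when the chosen values are the \(r\) largest ones, counted with multiplicity, and the monomial obtained is then \(\xi^e\). The other monomials so obtained have smaller height than \(\xi^e\), so they do not occur in \(P\). The coefficient of \(u^r\xi^f\) is therefore a positive multiple of the coefficient of \(\xi^e\) in \(P\), a contradiction.
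\end{proof}

\begin{proposition}
\label{prop: basis}
For each chain \(e\) of length \(d\), let \(P_e\in R_d\) begin with \(\xi^e\). Then the \(P_e\) form a basis of \(R_d\). In particular, \(\dim R_d=(N+1)^d\) and \(R_d\subset R^{(d-1)}\cap\mathfrak p\) for \(d\geq1\).
\end{proposition}

\begin{proof}
Send \(P\in R_d\) to the list of the coefficients in \(P\) of the monomials \(\xi^e\), where \(e\) runs over the chains. This linear map is injective by Lemma~\ref{lemma: gap}. If the chains are listed by increasing height, the images of the \(P_e\) form a unitriangular square matrix, so the \(P_e\) are a basis. The last assertions follow by taking \(P_e=W_e\), since there are \((N+1)^d\) chains.
\end{proof}

\section{Multilinear invariants of bounded order}
\label{se: multi}

In this section, \(y_s=\sum_{a\geq0}y_{s,a}T^a\), for \(1\leq s\leq d\), are series with indeterminate coefficients. A \textsl{form} is a linear combination of monomials \(y_{1,a_1}\dotsm y_{d,a_d}\). It has \textsl{order at most \(k\)} if all the indices \(a_s\) occurring in it are at most \(k\). It is \textsl{invariant} if \(P(\alpha y_1,\dotsc,\alpha y_d)=\alpha(0)^dP(y_1,\dotsc,y_d)\) for all \(\alpha\in\C[[T]]^\times\).

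\subsection{Degree bounds attached to a partition}
\label{sse: bounds}

For a form \(P\) and a subset \(S\subset\{1,\dotsc,d\}\), let \(P_S\) be the polynomial in \(u\) obtained by replacing \(y_s\) with \(y_s/(1-uT)\) for all \(s\in S\). Explicitly, one substitutes
\[
y_{s,a}\longmapsto y_{s,a}+u\,y_{s,a-1}+\dotsb+u^a\,y_{s,0}\qquad(s\in S).
\]

\begin{definition}
Let \(\lambda=(\lambda_1\geq\lambda_2\geq\dotsb)\) be a partition of \(d\), extended by zeros. A form \(P\) is \textsl{\(\lambda\)-bounded} if, for every subset \(S\),
\[
\deg_uP_S\leq(\lambda_1-1)+\dotsb+(\lambda_{|S|}-1).
\]
\end{definition}

\begin{lemma}
\label{lemma: bounded}
Write \(d=q(k+1)+r\) with \(0\leq r\leq k\), and let \(\lambda=(k+1,\dotsc,k+1,r)\), with \(q\) parts equal to \(k+1\). Every invariant form \(P\) of order at most \(k\) is \(\lambda\)-bounded.
\end{lemma}

\begin{proof}
For \(|S|=m\), the required bound is \(\min(km,d-m)\). We have \(\deg_uP_S\leq km\) because \(P\) has order at most \(k\). By invariance, \(P_S\) is also obtained from \(P\) by multiplying the \(d-m\) series \(y_s\), \(s\notin S\), by \(1-uT\). Hence \(\deg_uP_S\leq d-m\).
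\end{proof}

\subsection{Leading monomials and products of Wronskians}
\label{sse: products}

The \textsl{leading monomial} of a non-zero form is the one for which \((a_d,\dotsc,a_1)\) is lexicographically largest. A \textsl{\(\lambda\)-product} is a form
\[
\prod_{j}W\big(T^{b_s}y_s:s\in B_j\big),
\]
where \(\{1,\dotsc,d\}\) is the disjoint union of sets \(B_j\) with \(|B_j|=\lambda_j\), the \(b_s\) are non-negative integers, and the columns are listed by increasing \(s\). It is invariant by \eqref{eq: W}, and has order at most \(\lambda_1-1\).

\begin{proposition}
\label{prop: leading}
Every non-zero \(\lambda\)-bounded form \(P\) has the same leading monomial as some \(\lambda\)-product.
\end{proposition}

\begin{proof}
We use induction on \(d\), the case \(d=0\) being trivial. Write
\[
P=Q_0\,y_{d,0}+\dotsb+Q_a\,y_{d,a},\qquad Q_a\neq0,
\]
where the \(Q_j\) are forms in \(y_1,\dotsc,y_{d-1}\). Since \(\deg_uP_{\{d\}}=a\), we have \(a<\lambda_1\). Let \(p\) be the last index with \(\lambda_p>a\). Lowering \(\lambda_p\) by one gives a partition \(\mu\) of \(d-1\), because \(\lambda_{p+1}\leq a\leq\lambda_p-1\).

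We claim that \(Q_a\) is \(\mu\)-bounded. Let \(S\subset\{1,\dotsc,d-1\}\) have \(m\) elements, and put \(\delta:=(\lambda_1-1)+\dotsb+(\lambda_m-1)\). As \(P_S=\sum_j(Q_j)_S\,y_{d,j}\), every \((Q_j)_S\) has degree at most \(\delta\) in \(u\). For \(m<p\), this is the required bound. For \(m\geq p\), we must improve it by one. The coefficient of \(y_{d,0}\) in \(P_{S\cup\{d\}}\) is
\[
(Q_0)_S+u\,(Q_1)_S+\dotsb+u^a\,(Q_a)_S ,
\]
and it has degree at most \(\delta+\lambda_{m+1}-1<\delta+a\). Only the last summand can contribute to \(u^{\delta+a}\). So the coefficient of \(u^\delta\) in \((Q_a)_S\) vanishes, which proves the claim.

By induction, \(Q_a\) has the same leading monomial as a \(\mu\)-product \(\Pi\). The \(p\)th factor of \(\Pi\) is a determinant of size \(\lambda_p-1\), possibly empty. Enlarge it to size \(\lambda_p\) by appending the series \(T^{\lambda_p-1-a}y_d\). The new column has \(y_{d,a}\) as its bottom entry, and its other entries are zero or of the form \(y_{d,j}\) with \(j<a\). Expanding along this column, the resulting \(\lambda\)-product equals \(\Pi\,y_{d,a}\) plus terms in \(y_{d,0},\dotsc,y_{d,a-1}\). It therefore has the same leading monomial as \(P\).
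\end{proof}

\begin{proposition}
\label{prop: span}
Every invariant form of order at most \(k\) is a linear combination of \(\lambda\)-products, where \(\lambda\) is the partition of Lemma~\ref{lemma: bounded}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma: bounded} and Proposition~\ref{prop: leading}, we can cancel the leading monomial by subtracting a multiple of a \(\lambda\)-product. The difference is again invariant and of order at most \(k\), so we can repeat. The process stops because there are finitely many monomials of order at most \(k\).
\end{proof}

\section{Finite generation of \(R^{(k)}\), and minimal generators}

\subsection{Generation by Wronskians}
\label{sse: fg}

\begin{theorem}
\label{thm: fg}
The algebra \(R^{(k)}\) is generated by the shifted Wronskians of size at most \(k+1\).
\end{theorem}

\begin{proof}
These Wronskians lie in \(R^{(k)}\). Conversely, let \(P\in R_d^{(k)}\) with \(d\geq1\), and let \(\widetilde P\) be its polarization: the unique symmetric \(d\)-linear form on \(\C[[T]]^{N+1}\) such that \(\widetilde P(x,\dotsc,x)=P(x)\). By uniqueness, multiplying all the arguments of \(\widetilde P\) by \(\alpha\) multiplies it by \(\alpha(0)^d\). Let \(\varepsilon_0,\dotsc,\varepsilon_N\) be the standard basis of \(\C^{N+1}\). Then each
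\[
P^{i_1,\dotsc,i_d}(y_1,\dotsc,y_d):=\widetilde P(y_1\varepsilon_{i_1},\dotsc,y_d\varepsilon_{i_d})
\]
is an invariant form of order at most \(k\), and
\[
P=\sum_{0\leq i_1,\dotsc,i_d\leq N}P^{i_1,\dotsc,i_d}(x_{i_1},\dotsc,x_{i_d}).
\]
Apply Proposition~\ref{prop: span} to each of these forms. The substitution \(y_s=x_{i_s}\) turns a \(\lambda\)-product into a product of shifted Wronskians of size at most \(k+1\).
\end{proof}

\subsection{The indecomposable Wronskians}
\label{sse: gen}

Call a chain \(e\) \textsl{primitive} if \(e_1\) is its only entry not exceeding \(N\); that is, if \(d=1\) or \(e_2>N\). Equivalently, \(\xi^e\notin\mathfrak p^2\). For \(d\geq1\), set
\[
\G_d:=(W_e)_{e\text{ primitive of length }d},
\qquad
D_d:=\sum_{0<j<d}R_j\,R_{d-j}\subset R_d .
\]

\begin{proposition}
\label{prop: indec}
The family \(\G_d\) induces a basis of \(R_d/D_d\).
\end{proposition}

\begin{proof}
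If \(e\) is primitive, put \(P_e:=W_e\). Otherwise \((e_2,\dotsc,e_d)\) is itself a chain, and we put \(P_e:=\xi_{e_1}W_{(e_2,\dotsc,e_d)}\in D_d\). In both cases \(P_e\) begins with \(\xi^e\), so the \(P_e\) span \(R_d\) by Proposition~\ref{prop: basis}. Hence \(\G_d\) spans \(R_d/D_d\).

The same proposition gives \(R_j\subset\mathfrak p\) for \(j\geq1\), so \(D_d\subset\mathfrak p^2\). In a non-trivial linear combination of \(\G_d\), choose \(e\) of least height among the chains with non-zero coefficient. By Lemma~\ref{lemma: We}, the monomial \(\xi^e\) does not cancel. It lies outside the monomial ideal \(\mathfrak p^2\), so the combination is not in \(D_d\).
\end{proof}

\begin{example}
One has \(\G_1=(X_0,\dotsc,X_N)\), and \(\G_2\) consists of the \(X_iX_j^{(1)}-X_jX_i^{(1)}\) with \(i>j\). For \(N=1\), the primitive chains of length \(3\) are \((1,2,2)\) and \((1,2,3)\). They give \(W(x_1,x_0,Tx_0)\) and \(W(x_1,x_0,Tx_1)\).
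\end{example}

\subsection{Complete statement of the Main Theorem}

\begin{theorem}
\label{thm: final}
The families \(\G_d\) have the following properties.
\begin{enumerate}
\item \(|\G_1|=N+1\), and \(|\G_d|=\frac{N(N+1)}{2}(N+1)^{d-2}\) for \(d\geq2\).
\item The elements of \(\G_d\) have degree \(d\) and order exactly \(d-1\). For \(d\geq2\), they induce a basis of \(R_d/R_d^{(d-2)}\).
\item \(R^{(k)}=\C[\G_1,\dotsc,\G_{k+1}]\).
\item Every set of homogeneous generators of \(R^{(k)}\) has at least \(|\G_d|\) elements of degree \(d\), for \(1\leq d\leq k+1\). In particular, the generating set in \textup{(3)} is minimal.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A chain is determined by its increments \(g_s=e_s-e_{s-1}\), which are arbitrary in \(\{0,\dotsc,N\}\). For \(d\geq2\), it is primitive when \(g_1+g_2>N\), and there are \(N(N+1)/2\) such pairs \((g_1,g_2)\).

(2) The case \(d=1\) is clear. For \(d\geq2\), Theorem~\ref{thm: fg} with \(k=d-2\) gives \(R_d^{(d-2)}\subset D_d\). The reverse inclusion holds because \(R_j\subset R^{(j-1)}\). So \(R_d^{(d-2)}=D_d\), and Proposition~\ref{prop: indec} gives the basis. The elements of \(\G_d\) thus lie in \(R^{(d-1)}\) but not in \(R^{(d-2)}\).

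(3) Since \(R_d=\Vect(\G_d)+D_d\), induction on \(d\) gives \(R_d\subset\C[\G_1,\dotsc,\G_d]\). By Theorem~\ref{thm: fg}, it follows that \(R^{(k)}\subset\C[\G_1,\dotsc,\G_{k+1}]\). The reverse inclusion follows from (2).

(4) For \(1\leq d\leq k+1\), we have \(R_d\subset R^{(k)}\). The generators of degree \(d\) must therefore span \(R_d/D_d\), which has dimension \(|\G_d|\).
\end{proof}

\begin{remark}
The proofs of (3) and (4) apply equally to any basis of \(R_1\) together with any families inducing bases of the quotients \(R_d/R_d^{(d-2)}\), \(2\leq d\leq k+1\). This recovers the form of the finite generation theorem given in \cite[Section~3.1]{E2}.
\end{remark}

\section{Application: compactifying the jet spaces of projective space}

For completeness, we deduce the Corollary, following \cite{E2}. By Theorem~\ref{thm: final}, \(R^{(k)}\) is a finitely generated graded domain with \(R_0=\C\), so \(\Proj R^{(k)}\) is a projective variety.

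Fix \(i\). For \(P\in R_d^{(k)}\), taking \(\alpha=1/x_i\) at the points where \(X_i\neq0\) gives
\[
P/X_i^d=P(x_0/x_i,\dotsc,x_N/x_i).
\]
Conversely, \(X_i^{a+1}[x_j/x_i]_a\) is a polynomial, and it lies in \(R_{a+1}^{(a)}\). The chart \(\{X_i\neq0\}\) of \(\Proj R^{(k)}\) thus has coordinate ring
\[
\C\big[\,[x_j/x_i]_a\ :\ j\neq i,\ 0\leq a\leq k\,\big].
\]
These are the standard coordinates, over the \(i\)th affine chart of \(\PP^N\), of the \(k\)-jet of the curve \([x_0:\dotsb:x_N]\). As the same jet is used for every \(i\), the identifications agree on overlaps, and the union of these \(N+1\) charts is \(J_k\PP^N\).

\begin{thebibliography}{ABR05}

\bibitem[ABR05]{ABR}
R.~M. Adin, F.~Brenti and Y.~Roichman, \emph{Descent representations and multivariate statistics}, Trans. Amer. Math. Soc. \textbf{357} (2005).

\bibitem[All94]{All}
E.~E. Allen, \emph{The descent monomials and a basis for the diagonally symmetric polynomials}, J. Algebraic Combin. \textbf{3} (1994).

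\bibitem[BG92]{BG}
N.~Bergeron and A.~M. Garsia, \emph{On certain spaces of harmonic polynomials}, Contemp. Math. \textbf{138} (1992).

\bibitem[CM24]{CM}
V.~Chen and J.~Merker, \emph{Global sections of the positively twisted Green--Griffiths bundles}, arXiv:2410.12752.

\bibitem[Ete23]{E1}
A.~Etesse, \emph{On the Schmidt--Kolchin conjecture on differentially homogeneous polynomials. Applications to (twisted) jet differentials on projective spaces}, arXiv:2302.02634.

\bibitem[Ete24]{E2}
A.~Etesse, \emph{On the algebraic structure of differentially homogeneous polynomials}, arXiv:2410.17946.

\bibitem[GP92]{GP}
A.~M. Garsia and C.~Procesi, \emph{On certain graded \(S_n\)-modules and the \(q\)-Kostka polynomials}, Adv. Math. \textbf{94} (1992).

\bibitem[GS84]{GS}
A.~M. Garsia and D.~Stanton, \emph{Group actions on Stanley--Reisner rings and invariants of permutation groups}, Adv. Math. \textbf{51} (1984).

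\bibitem[Rei99]{Rei}
G.~Reinhart, \emph{The Schmidt--Kolchin conjecture}, J. Symbolic Comput. \textbf{28} (1999).

\bibitem[RYZ20]{RYZ}
B.~Rhoades, T.~Yu and Z.~Zhao, \emph{Harmonic bases for generalized coinvariant algebras}, arXiv:2004.00767.

\bibitem[Sch79]{Sch}
W.~M. Schmidt, \emph{Contributions to Diophantine approximation in fields of series}, Monatsh. Math. \textbf{87} (1979).

\bibitem[Tan82]{Tan}
T.~Tanisaki, \emph{Defining ideals of the closures of the conjugacy classes and representations of the Weyl groups}, T\^ohoku Math. J. \textbf{34} (1982).

\end{thebibliography}

\end{document}
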